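\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newcommand{\teq}{\addtocounter{subsubsection}{1}\tag{\thesubsubsection}}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\title[Higher representation stability by inclusion--exclusion]
{Higher representation stability for ordered configuration spaces by inclusion--exclusion}
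\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using inclusion--exclusion over the diagonals of $X^k$, we give short proofs of Ho's two higher representation stability theorems for (generalized) ordered configuration spaces of a scheme or topological space $X$. The first gives finite generation and vanishing lines for iterated derived indecomposables. It follows from deletion--contraction for hypergraphs, which also improves the range for generalized configuration spaces. The second gives freeness when certain $C_\infty$-operations vanish. It follows from one explicit cocycle attached to a path. We use no factorization homology, Koszul duality, or $L_\infty$-algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
For a space $X$, a finite set $I$ and $n\geq 2$, let $P^I_n(X)\subseteq X^I$ consist of the tuples in which no $n$ coordinates coincide. Thus $P^k_2(X)$ is the configuration space of $k$ ordered points. When $X$ is a connected oriented manifold of finite type and of dimension at least $2$, the cohomology of $P^k_2(X)$ in a fixed degree is eventually spanned by classes pulled back from fewer points \cite{CEF}. Miller--Wilson \cite{MW} found that the remaining classes follow a stability pattern of their own, and conjectured a hierarchy of such patterns.

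Ho \cite{Ho} established two hierarchies in characteristic $0$. In one, the stabilizing classes come from the cohomology of $X$. In the other, they come from configurations in affine space. The proofs pass through factorization algebras on a twisted Ran space, Koszul duality, and transferred $L_\infty$-structures. One may ask whether the theorems can instead be read off directly from the diagonals in $X^k$.

\subsection{A sample theorem}
The following concrete statement uses both hierarchies. We prove it in \S\ref{subsec:manifolds}.

\begin{thm}[{\cite[\S1.2]{Ho}}]\label{thm:sample}
For a connected non-compact manifold $X$ of finite type with $\dim X\geq 4$, there are integers $r(k)\geq 0$ with $r(k)\to\infty$ and the following property. Whenever $p<k+r(k)$, the $S_k$-representation $\Ho^p(P^k_2(X),\mathbb{Q})$ is generated by
\[
\Ho^0(X)\cdot \Ho^p(P^{k-1}_2(X))+\Ho^1(X)\cdot \Ho^{p-1}(P^{k-1}_2(X)).
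\]
\end{thm}

\subsection{The goal of this paper}
We derive both of Ho's stability theorems from three observations.
\begin{enumerate}[label=(\roman*)]
\item Inclusion--exclusion computes the Borel--Moore homology of $P^I_n(X)$ by a sum over hypergraphs on $I$. A hypergraph is uniquely a disjoint union of connected ones. So these complexes form a free twisted commutative algebra with a differential.
\item Taking derived indecomposables erases generators of this algebra. Deletion--contraction bounds the degrees of the generators that remain.
\item The subgraphs of a path index the terms of a bar construction. Ho's condition $\T_m$ therefore gives a cocycle for each path with at most $m$ vertices. Using such cocycles as generators splits the algebra as a tensor product.
\end{enumerate}
Besides standard sheaf theory and representation theory of $S_k$, we take as given the existence of commutative cochains in characteristic $0$ and the invertibility of $A_\infty$-quasi-isomorphisms.

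\subsection{Relation to other work}

\subsubsection{Relation to Ho \cite{Ho}}
The theorems are Ho's, apart from a better range for $n\geq 3$. Two ideas also come from that paper, where they are expressed in terms of Lie coalgebras: derived indecomposables delete generators, and the top class of $X$ multiplies trivially for degree reasons. Our Proposition~\ref{prop:model} takes the place of \cite[\S\S3--4, 5.1--5.2]{Ho} in the proofs, and Proposition~\ref{prop:split} takes the place of the $L_\infty$-splitting in \cite[\S5.4]{Ho}. The general theory of twisted factorization algebras is neither used nor reproved here.

\subsubsection{Relation to Bendersky--Gitler \cite{BeG} and Baranovsky--Sazdanovi\'c \cite{BS}}
For complete graphs, the complex of \S\ref{subsec:model} is due to Bendersky--Gitler. Baranovsky--Sazdanovi\'c treat arbitrary graphs, record the deletion--contraction sequence, and observe that paths detect Massey products \cite[Example~18]{BS}. The link between paths and the bar construction also underlies Beilinson's description of the unipotent fundamental group \cite[\S3]{DG}. The two combinatorial lemmas of \S\ref{subsec:connected} are known: see \cite{Va,BW} for the vanishing, and \cite[\S2]{SW} for the reduction to paths. We include their short proofs.

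\subsubsection{Relation to Petersen \cite{P17,P20} and Bibby--Gadish \cite{BiG}}
Building on Getzler \cite{Ge}, Petersen constructed compactly supported models for generalized configuration spaces from partition posets and commutative cochains. He also deduced primary stability from a multiplicative spectral sequence and Noetherianity. Bibby--Gadish factored the first page of such a spectral sequence into free twisted commutative algebras, and obtained higher stability for $i$-acyclic spaces. The finite generation argument in \S\ref{subsec:general} follows this pattern. What we add is the use of freeness at the level of chains, and the explicit cocycles and complementary subalgebra of \S\ref{subsec:split}.

\subsection{An outline of the results}
Let $X$ be an equidimensional scheme of dimension $d\geq 1$; topological spaces are covered in the body of the paper. Let $\cA_n(X)$ be the twisted commutative algebra of Borel--Moore chains of the spaces $P^k_n(X)$, renormalized so that it computes ordinary cohomology when $X$ is smooth. We call $k$ the \emph{weight}. The cohomology in weight $1$ and degree $c$ is $V^c=\Ho^{2d-c}_c(X)^\vee$, written $\Ho^c(X,\vec\omega_X)$ in \cite{Ho}. Put $R_c=\Sym V^c$. Because of the Koszul sign rule, this algebra is twisted anti-commutative when $c$ is odd. The iterated derived indecomposables, in the sense of \cite{GKRW}, are
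\[
\cA_n^{(-1)}(X)=\cA_n(X),\qquad
\cA_n^{(c)}(X)=\Lambda\Lotimes_{R_c}\cA_n^{(c-1)}(X),\teq\label{eq:iterate}
\]
where $\Lambda$ is the coefficient field.

\begin{thm}[Theorem~\ref{thm:general}]
Let $n\geq 2$ and $c\geq 0$, and put $\beta=\min\bigl(2d-1,\frac{2d(n-1)-1}{n}\bigr)$. Then $\Ho^p(\cA^{(c)}_n(X))_k$ is finite dimensional, and it is zero for $p<k\min(\beta,c+1)$. If $c<\beta$, then for each $i\in\mathbb{Z}$ the $R_c$-module $\bigoplus_{k\geq 1}\Ho^{i+ck}(\cA_n^{(c-1)}(X))_k$ is finitely generated.
\end{thm}

This is proved in \cite[\S5.6]{Ho} with $\frac{(2d-1)(n-1)}{n}$ in place of $\beta$. The two numbers agree for $n=2$, and $\beta$ is strictly larger for $n\geq 3$.

\begin{thm}[Theorem~\ref{thm:Tm}]
Suppose that $X$ is irreducible and satisfies $\T_m$ (Definition~\ref{defn:Tm}). There is an equivalence of twisted commutative algebras $\cA_2(X)\simeq\cO_{\leq m}\otimes\cG$, where
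\[
\cO_{\leq m}=\bigotimes_{k=1}^m\Sym\Bigl(\Ho^{(2d-1)(k-1)}(P^k_2(\mathbb{A}^d))[-(2d-1)(k-1)]_k\Bigr).
\]
If $s\geq 1$ and $V^j=0$ for $0<j<s$, then $\Ho^p(\cG)_k=0$ for $p<k\min\bigl(\frac{(2d-1)m}{m+1},s\bigr)$.
\end{thm}

This is the theorem of \cite[\S5.7]{Ho}.

\subsection{An outline of the paper}
Conventions and two lemmas on free algebras are in \S\ref{sec:prelim}. In \S\ref{sec:model} we build the hypergraph model and locate its generators. The stability theorems are proved in \S\ref{sec:stability}.

\section{Preliminaries}\label{sec:prelim}
This section defines $\cA_n(X)$ and collects the algebra that we will need.

\subsection{Notation and conventions}

\subsubsection{Geometry}
We work in either of two settings. In the first, $X$ is a separated scheme of finite type over an algebraically closed field, and $\Lambda$ is $\mathbb{Q}_\ell$ or $\overline{\mathbb{Q}}_\ell$ with $\ell$ invertible. Tate twists are trivialized. In the second, $X$ is a locally compact Hausdorff space, $\Lambda$ is any field of characteristic $0$, and cohomology means sheaf cohomology.

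We assume that $\Ho^*_c(X)$ is finite dimensional and vanishes above a fixed degree $D\geq 2$. For a scheme of dimension $d\geq 1$ we take $D=2d$.

\subsubsection{Cochains}
Let $\Omega(Y,\mathcal{F})$ be the Thom--Whitney totalization of the global sections of the cosimplicial Godement resolution of a sheaf $\mathcal{F}$ on $Y$ \cite{NA}. We use the following standard properties. This complex lies in degrees $\geq 0$ and computes $R\Gamma(Y,\mathcal{F})$. It is exact in $\mathcal{F}$, has pullback maps in $Y$, and is unchanged by pushforward along a closed embedding. Its natural cup products are strictly associative and graded commutative.\footnote{In the $\ell$-adic setting, take the Godement sections with coefficients modulo $\ell^r$, pass to the limit over $r$, and tensor with $\Lambda$ before totalizing. The properties persist because the transition maps are surjective and the cohomology groups at each level are finite.}

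Fix a compactification $\overline X$ of $X$. For $Z$ locally closed in $\overline X{}^I$, let $\Lambda_Z$ be the constant sheaf on $Z$ extended by zero, and put $C^*_c(Z)=\Omega(\overline X{}^I,\Lambda_Z)$. By the K\"unneth formula, the cross products $C^*_c(Z)\otimes C^*_c(Z')\to C^*_c(Z\times Z')$ are quasi-isomorphisms. A \emph{model} for $X$ is a non-unital commutative dg algebra $A$ joined to $C^*_c(X)$ by a zigzag of quasi-isomorphisms of such algebras.

\subsubsection{Duals}
A model may be infinite dimensional. We therefore regard linear duals as objects of the category opposite to complexes, that is, as linearly compact complexes. So maps between duals are transposes, and $B^\vee\otimes C^\vee$ means $(B\otimes C)^\vee$. This tensor product is exact and satisfies the K\"unneth formula. It equals the usual one if a factor is finite dimensional, and is quasi-isomorphic to it if a factor has finite dimensional cohomology.

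\subsection{\texorpdfstring{$\FB$}{FB} and twisted commutative algebras}

\subsubsection{$\FB$-objects}
An \emph{$\FB$-object} $N$ is a functor from finite sets and bijections to cochain complexes. Its part of weight $k$ is $N_k=N(\{1,\dots,k\})$. The tensor product is $(N\otimes N')(I)=\bigoplus_{I=J\sqcup J'}N(J)\otimes N'(J')$, and a \emph{twisted commutative algebra} (tca) is a unital commutative algebra for it. If $W(\emptyset)=0$, the free tca on $W$ is a finite sum over the partitions $\pi$ of $I$:
\[
(\Sym W)(I)=\bigoplus_{\pi}\bigotimes_{J\in\pi}W(J).\teq\label{eq:sym}
\]
The \emph{regrading} $N\{a\}(I)=N(I)\otimes\Lambda[-a]^{\otimes I}$ is a symmetric monoidal autoequivalence. It raises degrees in weight $k$ by $ak$.

A graded $\FB$-object has \emph{slope $\geq b$} if its part of weight $k$ lies in degrees $\geq bk$ for every $k$. This property passes to subquotients and to $\Sym$.

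\subsubsection{The algebra $\cA_n(X)$}
Since $P^{I\sqcup J}_n(X)$ is open in $P^I_n(X)\times P^J_n(X)$, there are maps
\[
C^*_c(P^{I\sqcup J}_n(X))\longrightarrow C^*_c(P^I_n(X)\times P^J_n(X))
\xleftarrow{\ \sim\ }C^*_c(P^I_n(X))\otimes C^*_c(P^J_n(X)).\teq\label{eq:coproduct}
\]
Their duals make $\cA_n(X)=C^*_c(P^\bullet_n(X))^\vee\{D\}$ a tca in the derived $\infty$-category. Its product is the Borel--Moore cross product followed by restriction, and it is the algebra of \cite[\S5.1]{Ho}.

Let $V^j=\Ho^{D-j}_c(X)^\vee$, placed in weight $1$ and degree $j$, and let $R_j=\Sym V^j$. Choosing representing cocycles gives a map $R_j\to\cA_n(X)$, unique up to homotopy. We define $\cA^{(c)}_n(X)$ by \eqref{eq:iterate}.

\subsubsection{Free algebras with a differential}
Let $M=(\Sym W,\partial)$ be a tca that is free after forgetting its differential, with $W(\emptyset)=0$. Write $\partial=\partial_0+\partial_+$, where $\partial_0$ preserves the number of factors and $\partial_+$ increases it. We write $\Ho^*(W)$ for the cohomology of $(W,\partial_0)$, and assume that it is finite dimensional in each weight.

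\begin{lem}\label{lem:free}
In this situation the following hold.
\begin{enumerate}[label=(\alph*)]
\item There is a multiplicative spectral sequence $\sE_1=\Sym\Ho^*(W)\Rightarrow\Ho^*(M)$, whose filtration is finite in each weight. Hence $\Ho^*(M)$ is finite dimensional in each weight, and it has slope $\geq b$ if $\Ho^*(W)$ does.
\item If $V\subseteq W$ is a finite dimensional graded subobject with $\partial V=0$, then $\Lambda\Lotimes_{\Sym V}M\simeq(\Sym(W/V),\partial)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), filter by the number of factors, which is at most $k$ in weight $k$. For (b), choose a graded complement to $V$, so that $M\cong\Sym V\otimes\Sym(W/V)$ as graded modules. Filter $M$ by the $\Sym V$-submodules generated in weights $\leq k$. These are subcomplexes, and the successive quotients are free modules on complexes. So the derived tensor product agrees with the ordinary one.
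\end{proof}

\begin{lem}[Snowden {\cite[\S2]{Sn}}]\label{lem:noeth}
Submodules of finitely generated $R_c$-modules are finitely generated.
\end{lem}

\begin{proof}
We recall the argument. After regrading by $-c$, we may assume that $V=V^c$ lies in degree $0$. By Schur--Weyl duality and the Littlewood--Richardson rule, the Young diagrams occurring in a finitely generated module $N$ have at most $r$ rows, for some $r$. The exact tensor functor $N\mapsto\bigoplus_kN_k\otimes_{S_k}(\Lambda^r)^{\otimes k}$ kills no such irreducible. It therefore embeds the poset of submodules of $N$ into that of a finitely generated module over the polynomial ring $\Sym(V\otimes\Lambda^r)$. Now apply Hilbert's basis theorem.
\end{proof}

\section{The hypergraph model}\label{sec:model}
In \S\ref{subsec:model} we replace $\cA_n(X)$ by a free tca with a differential. In \S\ref{subsec:connected} we bound the degrees of its generators.

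\subsection{Inclusion--exclusion}\label{subsec:model}

\subsubsection{The construction}
A \emph{hypergraph} $E$ on $I$ is a finite family of non-empty subsets of $I$, called edges. Repeated edges are allowed. A subfamily $\Gamma\subseteq E$ is regarded as a hypergraph on all of $I$, and $\pi_0\Gamma$ denotes its set of connected components. Let $\epsilon_\Gamma$ be the product, in some order, of anti-commuting symbols $\epsilon_e$ of degree $1$, one for each $e\in\Gamma$.

Given a model $A$, let $F(E)$ be the total complex of the double complex
\[
\bigoplus_{\Gamma\subseteq E}\epsilon_\Gamma\otimes A^{\otimes\pi_0\Gamma},\qquad
\delta(\epsilon_\Gamma\otimes a)=\sum_{e\in E\setminus\Gamma}\epsilon_e\epsilon_\Gamma\otimes\mu_e(a),
\]
whose other differential comes from $A$. Here $\mu_e\colon A^{\otimes\pi_0\Gamma}\to A^{\otimes\pi_0(\Gamma\cup e)}$ multiplies the labels of the components joined by $e$.

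For $E'\subseteq E$, setting $\epsilon_e=0$ for $e\notin E'$ gives a chain map $F(E)\to F(E')$. For hypergraphs on disjoint sets we have $F(E\sqcup E')=F(E)\otimes F(E')$. Let $E_n(I)$ be the hypergraph of all $n$-element subsets of $I$. The inclusions $E_n(I)\sqcup E_n(J)\subseteq E_n(I\sqcup J)$ then make
\[
M=F(E_n(\bullet))^\vee\{D\}
\]
a strict tca. Its product is disjoint union of labelled hypergraphs.

\subsubsection{The generators}
For $I\neq\emptyset$, let $K(E)$ be the chain complex with one generator $\epsilon_\Gamma^\vee$, of homological degree $|\Gamma|$, for each \emph{connected} $\Gamma\subseteq E$. Its differential is the signed sum of those edge deletions that leave $\Gamma$ connected. Put $K_n(I)=K(E_n(I))$ and $K_n(\emptyset)=0$, and let
\[
W=(A^\vee\otimes K_n)\{D\}.
\]

\begin{prop}\label{prop:model}
There is an equivalence of tca's $\cA_n(X)\simeq M$, and $M=(\Sym W,\partial_0+\partial_+)$. Here $\partial_0$ is the differential of $W$. The term $\partial_+$ is the sum over edge deletions that disconnect a component, with the transpose of multiplication applied to the label.
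\end{prop}

\begin{proof}
Let $E\subseteq E_n(I)$. For $\Gamma\subseteq E$, let $\Delta_\Gamma\cong X^{\pi_0\Gamma}$ be the closed subspace of $X^I$ of tuples that are constant on every edge of $\Gamma$. Let $U_E=X^I\setminus\bigcup_{e\in E}\Delta_{\{e\}}$. The map
\[
\Lambda_{U_E}\longrightarrow\bigoplus_{\Gamma\subseteq E}\epsilon_\Gamma\otimes\Lambda_{\Delta_\Gamma}\teq\label{eq:resolution}
\]
is a resolution, where the differential is multiplication by $\sum_e\epsilon_e$ combined with restriction. Indeed, the stalk of the target at $x\in X^I$ is the exterior algebra on those $\epsilon_e$ with $x\in\Delta_{\{e\}}$. Multiplication by the sum of the generators is acyclic unless there are no generators, that is, unless $x\in U_E$. Applying $\Omega$ and taking cross products gives quasi-isomorphisms
\[
C^*_c(U_E)\xrightarrow{\ \sim\ }\bigoplus_{\Gamma\subseteq E}\epsilon_\Gamma\otimes C^*_c(\Delta_\Gamma)
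\xleftarrow{\ \sim\ }\bigoplus_{\Gamma\subseteq E}\epsilon_\Gamma\otimes C^*_c(X)^{\otimes\pi_0\Gamma}.
\]
A zigzag from $C^*_c(X)$ to $A$ continues this to $F(E)$.

Each arrow commutes strictly with bijections of $I$, with the maps induced by inclusions $E'\subseteq E$, and with the cross products for disjoint unions. So $E\mapsto C^*_c(U_E)$ and $E\mapsto F(E)$ are equivalent as symmetric monoidal functors to the derived $\infty$-category. Evaluated on the inclusions $E_n(I)\sqcup E_n(J)\subseteq E_n(I\sqcup J)$, the first functor gives \eqref{eq:coproduct} and the second gives the transpose of the product of $M$. Hence $\cA_n(X)\simeq M$.

A hypergraph $\Gamma\subseteq E_n(I)$ is the same as a partition of $I$ with a connected hypergraph on each block. By \eqref{eq:sym}, this says that $M=\Sym W$. The description of $\partial$ is the transpose of the definition of $F$.
\end{proof}

\subsection{Connected hypergraphs}\label{subsec:connected}

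\begin{lem}\label{lem:contraction}
Let $E$ be a hypergraph on $k\geq 1$ vertices. Then $\Ho_t(K(E))=0$ for $t>k-1$. If $k\geq 2$ and all edges have $n$ elements, then $\Ho_t(K(E))=0$ for $t>k-n+1$.
\end{lem}

\begin{proof}
We induct on the number of edges. If there are none, $K(E)$ is $\Lambda$ in degree $0$ for $k=1$ and is zero for $k\geq 2$. Otherwise pick an edge $e$. If $|e|=1$, then $K(E)$ is the cone of the identity of $K(E\setminus e)$, and is acyclic.

If $|e|\geq 2$, let $E/e$ be obtained from $E\setminus e$ by identifying the vertices of $e$. Sorting the $\Gamma$ according to whether they contain $e$ gives an exact sequence
\[
0\to K(E\setminus e)\to K(E)\to K(E/e)[1]\to 0.
\]
The hypergraph $E/e$ has $k-|e|+1$ vertices. By the first assertion for $E/e$, the last term has no homology above degree $k-|e|+1$. Both assertions for $E$ now follow from those for $E\setminus e$.
\end{proof}

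\begin{lem}\label{lem:paths}
The homology of $K_2(I)$ lies in degree $|I|-1$. It is spanned by the classes of the paths through all the vertices.
\end{lem}

\begin{proof}
A connected graph has at least $|I|-1$ edges. So by Lemma~\ref{lem:contraction} the homology lies in this degree, and is spanned by the trees. Fix a root in $I$. If a tree is not a path starting at the root, some vertex has two children $x$ and $y$. Adding the edge $xy$ creates exactly one cycle, a triangle. The boundary of the new graph expresses our tree through two others: in one $y$ has become a child of $x$, and in the other $x$ has become a child of $y$. Both have a larger sum of distances to the root. This sum is bounded, so the rewriting ends with paths.
\end{proof}

From now on we put
\[
\beta=\min\Bigl(D-1,\frac{D(n-1)-1}{n}\Bigr).
\]

\begin{cor}\label{cor:degrees}
We have $\Ho^*(W)_1=\bigoplus_{j\geq 0}V^j$, and the part of $\Ho^*(W)$ in weights $\geq 2$ has slope $\geq\beta$. If $n=2$, then $\Ho^*(W)_k$ is the sum over $j\geq 0$ of the spaces $V^j\otimes\Ho_{k-1}(K_2)_k$, placed in degree $(D-1)(k-1)+j$.
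\end{cor}

\begin{proof}
For any $n$, the space $\Ho^*(W)_k$ is the sum of the $V^j\otimes\Ho_t(K_n)_k$, placed in degree $D(k-1)+j-t$. This gives the claim for $k=1$ and, with Lemma~\ref{lem:paths}, the claim for $n=2$. For $1<k<n$ there are no edges, so $W_k=0$. For $k\geq n$, Lemma~\ref{lem:contraction} bounds the ratio of degree to weight from below by
\[
\frac{D(k-1)-(k-n+1)}{k}=D-1-\frac{D-n+1}{k}.
\]
This is monotone in $k$, equals $\frac{D(n-1)-1}{n}$ at $k=n$, and tends to $D-1$.
\end{proof}

\section{Representation stability for generalized ordered configuration spaces}\label{sec:stability}
We split the model under the condition $\T_m$ in \S\ref{subsec:split}. The two stability theorems follow in \S\ref{subsec:general} and \S\ref{subsec:Tm}, and the first does not use the splitting. Theorem~\ref{thm:sample} is proved in \S\ref{subsec:manifolds}.

\subsection{Splitting the model: the \texorpdfstring{$\T_m$}{Tm} case}\label{subsec:split}

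\begin{defn}[{\cite[\S5.4]{Ho}}]\label{defn:Tm}
Let $m\geq 1$. The space $X$ satisfies $\T_m$ if $\Ho^0_c(X)=0$ and, for some transferred $C_\infty$-structure on $\Ho^*_c(X)$, the operations of arity at most $m$ have zero component in $\Ho^D_c(X)$.
\end{defn}

For $m\geq 2$, Ho omits the requirement $\Ho^0_c(X)=0$. For an irreducible scheme it is automatic: otherwise $X$ is proper, and the product of $1$ with the top class is non-zero.

In this subsection $n=2$, the space $X$ satisfies $\T_m$, and $\dim\Ho^D_c(X)=1$. The last condition holds for every irreducible scheme.

\subsubsection{A convenient model}\label{subsubsec:truncate}
The cohomology of $X$ with compact supports lies in degrees $1,\dots,D$. Pass from $C^*_c(X)$ to the subalgebra spanned by the degrees $\geq 2$ and a complement to the coboundaries in degree $1$. Then divide by the ideal spanned by the degrees $>D$ and a complement to the cocycles in degree $D$. Both steps are quasi-isomorphisms, so we obtain a model $A$ concentrated in degrees $1,\dots,D$. Fix $v\in A^D$ with non-zero cohomology class. For degree reasons,
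\[
vA=0.\teq\label{eq:annihilate}
\]

\subsubsection{The operators}\label{subsubsec:operators}
Let $L\subseteq\Ho^*(W)$ be the summand with $j=0$ in Corollary~\ref{cor:degrees}, so that $L_k$ lies in degree $(D-1)(k-1)$. Let $L_{\leq m}$ be its part in weights $\leq m$. Evaluation at $v$ identifies $V^0$ with $\Lambda$, so the representation $L_k$ depends only on $k$ and $D$.

To identify $L_k$, take $X$ to be $\mathbb{E}=\mathbb{A}^{D/2}$ or $\mathbb{E}=\mathbb{R}^D$, according to the setting. Then the subalgebra $\Lambda v$ is a model with zero product. For this model $\partial_+=0$, so $\Ho^*(\cA_2(\mathbb{E}))=\Sym L$. A product of $r$ generators of total weight $k$ has degree $(D-1)(k-r)$. By Poincar\'e duality,
\[
L_k\cong\Ho^{(D-1)(k-1)}(P^k_2(\mathbb{E}))[-(D-1)(k-1)].
\]
Thus $\cO_{\leq m}:=\Sym L_{\leq m}$ is the algebra in the introduction.

Returning to $X$, define an equivariant chain map
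\[
q\colon (W,\partial_0)\to L_{\leq m},\qquad q(\alpha\otimes\gamma)=\alpha(v)[\gamma].
\]
Here $[\gamma]$ is the homology class of $\gamma$ if $\gamma$ is a tree with at most $m$ vertices, and is zero for all other connected graphs. On cohomology, $q$ is the projection onto the summand $L_{\leq m}$. We write $\bar q\colon M\to W\to L_{\leq m}$ for the projection onto connected graphs followed by $q$.

\begin{lem}\label{lem:cocycle}
Every element of $L_{\leq m}$ is the image under $\bar q$ of a cocycle of $M$.
\end{lem}

\begin{proof}
Fix $k\leq m$. By Lemma~\ref{lem:paths} and equivariance, it suffices to lift the class of the path $E$ with edges $e_j=\{j,j+1\}$ for $1\leq j<k$.

Let $B=\bigoplus_{r=1}^kA^{\otimes r}$ be the bar construction of $A$ in lengths $\leq k$. Up to a shift, it is the total complex for the differential of $A$ and the differential $\sum_{i=1}^{r-1}(-1)^i\mu_i$, where $\mu_i$ multiplies the factors $i$ and $i+1$. Give $\Ho^*_c(X)$ the transferred structure of Definition~\ref{defn:Tm}. Over a field, an $A_\infty$-quasi-isomorphism admits one in the opposite direction \cite[\S10.4]{LV}. So there is an $A_\infty$-quasi-isomorphism from $A$ to $\Ho^*_c(X)$. It is a chain map of bar constructions that does not increase length, and is a quasi-isomorphism in length one.

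Compose this map with the projection onto the words of length one in $\Ho^D_c(X)\cong\Lambda$. On a word of length $r$, the length-one component of the bar differential is the $r$-ary operation. So $\T_m$ says that the projection kills the differential of every word of length $\leq m$. We obtain a homogeneous cocycle $\phi\in B^\vee$ with $\phi(v)\neq 0$.

The components of a subgraph $\Gamma\subseteq E$ are intervals. Order them, and the factors of $\epsilon_\Gamma$, from left to right, and define
\[
\theta\colon F(E)\to B,\qquad
\theta(\epsilon_\Gamma\otimes a_1\otimes\dots\otimes a_r)=(-1)^{\sum_{e_j\in\Gamma}j}\,a_1\otimes\dots\otimes a_r.
\]
Suppose that $e_j\notin\Gamma$, and that $t$ edges of $\Gamma$ lie to its left. Then $\epsilon_{e_j}\epsilon_\Gamma=(-1)^t\epsilon_{\Gamma\cup e_j}$, and $e_j$ joins the components numbered $i$ and $i+1$, where $i=j-t$. Since $(-1)^{t+j}=(-1)^i$, the map $\theta$ is a map of double complexes. The composite
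\[
F(E_2(\{1,\dots,k\}))\longrightarrow F(E)\xrightarrow{\ \theta\ }B\xrightarrow{\ \phi\ }\Lambda
\]
is therefore a cocycle $z\in M_k$. The only connected $\Gamma\subseteq E$ is $E$ itself, so $\bar q(z)=\pm\phi(v)[E]$.
\end{proof}

\begin{prop}\label{prop:split}
Let $W'=\ker q$. Then $\cG=\Sym W'$ is a dg subalgebra of $M$, and there is an isomorphism of tca's $\cO_{\leq m}\otimes\cG\cong M$.
\end{prop}

\begin{proof}
Since $q$ is a chain map, $\partial_0$ preserves $W'$. By \eqref{eq:annihilate}, the product of $A$ factors through $(A/\Lambda v)^{\otimes 2}$. Its transpose thus lands in $v^\perp\otimes v^\perp$, where $v^\perp\subseteq A^\vee$ is the annihilator of $v$. Every connected graph with a label in $v^\perp$ lies in $W'$. So $\partial_+W\subseteq\Sym^2W'$ by Proposition~\ref{prop:model}, and $\cG$ is closed under $\partial$.

By Lemma~\ref{lem:cocycle} and Maschke's theorem, there is a graded equivariant map $\sigma$ from $L_{\leq m}$ to the cocycles of $M$ with $\bar q\sigma=\mathrm{id}$. Together with the inclusion of $\cG$, it gives a map of dg algebras
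\[
\cO_{\leq m}\otimes\cG=\Sym(L_{\leq m}\oplus W')\longrightarrow\Sym W=M.
\]
Its linear part $L_{\leq m}\oplus W'\to W$ is bijective, being a section of $q$ plus the inclusion of $\ker q$. So the map is bijective on the associated graded for the filtration by number of factors. This filtration is finite in each weight, so the map is an isomorphism.
\end{proof}

\subsection{Higher representation stability: the general case}\label{subsec:general}
We now drop the assumptions of \S\ref{subsec:split}.

\begin{thm}\label{thm:general}
Let $n\geq 2$ and $c\geq 0$, and put $b=\min(\beta,c+1)$.
\begin{enumerate}[label=(\alph*)]
\item The space $\Ho^p(\cA^{(c)}_n(X))_k$ is finite dimensional, and it is zero for $p<bk$.
\item Suppose that $c<\beta$, and let $i\in\mathbb{Z}$. Then the $R_c$-module
\[
N_i=\bigoplus_{k\geq 0}\Ho^{i+ck}(\cA^{(c-1)}_n(X))_k
\]
and all its submodules are finitely generated. In particular, $V^c\otimes N_i\to N_i$ is surjective in all sufficiently large weights.
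\item If moreover $X$ has a model with zero product, then $N_i$ is free on generators of weight at most $i/(b-c)$.
\end{enumerate}
\end{thm}

\begin{proof}
Represent each $V^j$ by cocycles in $W_1=M_1$. Proposition~\ref{prop:model} and repeated use of Lemma~\ref{lem:free}(b) give
\[
\cA^{(c)}_n(X)\simeq\bigl(\Sym(W/(V^0\oplus\dots\oplus V^c)),\partial\bigr).
\]
The generators have cohomology $U=\Ho^*(W)/(V^0\oplus\dots\oplus V^c)$, which has slope $\geq b$ by Corollary~\ref{cor:degrees}. Now (a) follows from Lemma~\ref{lem:free}(a).

For $\cA^{(c-1)}_n(X)$, the spectral sequence of that lemma starts from $\sE_1=R_c\otimes\Sym U$. It is a spectral sequence of $R_c$-modules, because $V^c$ consists of cocycles. If $c<\beta$, then $b>c$. So the part $S_i$ of $\Sym U$ on the line $p=i+ck$ lies in weights $k\leq i/(b-c)$, and is finite dimensional. The associated graded module of $N_i$ is a subquotient of $R_c\otimes S_i$, hence is finitely generated by Lemma~\ref{lem:noeth}. The filtration is finite in each weight, so lifts of its generators generate $N_i$. With Lemma~\ref{lem:noeth} again, this proves (b).

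In case (c) we have $\partial_+=0$, so $N_i=R_c\otimes S_i$.
\end{proof}

\begin{rmk}
The iteration continues into higher weights, as in \cite[\S5.6]{Ho}. Suppose that the cohomology of the generators has been removed in all weights below $k$. By Lemma~\ref{lem:free}(a), dividing by all generators of weight below $k$ is a quasi-isomorphism. After this, $\partial_+$ vanishes on the generators of weight $k$, and Lemma~\ref{lem:free}(b) removes their cohomology one degree at a time.
\end{rmk}

\subsection{Higher representation stability: the \texorpdfstring{$\T_m$}{Tm} case}\label{subsec:Tm}

\begin{thm}\label{thm:Tm}
Suppose that $X$ satisfies $\T_m$ and that $\dim\Ho^D_c(X)=1$. Then
\[
\cA_2(X)\simeq\cO_{\leq m}\otimes\cG
\]
as tca's. In particular, $\Ho^*(\cA_2(X))$ is the free $\cO_{\leq m}$-module on $\Ho^*(\cG)$, which is finite dimensional in each weight. If $s\geq 1$ and $V^j=0$ for $0<j<s$, then
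\[
\Ho^p(\cG)_k=0\quad\text{for }p<bk,\qquad\text{where }b=\min\Bigl(\frac{(D-1)m}{m+1},s\Bigr).
\]
\end{thm}

\begin{proof}
The equivalence combines Propositions~\ref{prop:model} and~\ref{prop:split}. Since $q$ induces the projection onto $L_{\leq m}$, the cohomology of $W'$ is the sum of the other summands of $\Ho^*(W)$ in Corollary~\ref{cor:degrees}. In weight $k>m$, these have degree at least
\[
(D-1)(k-1)\geq\frac{(D-1)m}{m+1}\,k\geq bk.
\]
In weight $k\leq m$ they have $j\geq s$, hence degree at least $(D-1)(k-1)+s\geq bk$. Now apply Lemma~\ref{lem:free}(a) to $\cG$.
\end{proof}

\begin{rmk}
In \cite{Ho} the second factor is presented as a Chevalley--Eilenberg complex. Ours has the same form: the differential of $\cG$ is linear plus quadratic, so $\cG$ is the Chevalley--Eilenberg complex of a dg Lie coalgebra $W'[1]$. Moreover, Proposition~\ref{prop:split} works for every cocycle-valued $\sigma$ such that $\bar q\sigma$ is bijective. This includes the action of $\cO_{\leq m}$ in \cite{Ho}, whose linear part is the inclusion of $L_{\leq m}$. For that action, both second factors are $\Lambda\Lotimes_{\cO_{\leq m}}\cA_2(X)$.
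\end{rmk}

\subsection{The case of manifolds}\label{subsec:manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Take $\Lambda=\mathbb{Q}$, $n=2$ and $D=\dim X\geq 4$, so that $\beta=(D-1)/2>1$.

Suppose first that $X$ is oriented. Poincar\'e duality identifies $\Ho^*(\cA_2(X))$ with the tca $H=\bigoplus_k\Ho^*(P^k_2(X))$, and $V^j$ with $\Ho^j(X)$. By Theorem~\ref{thm:Tm} with $m=1$, the algebra $\cA_2(X)$ is free over $R_0$. So $Q=H/V^0H$ is the cohomology of $\cA^{(0)}_2(X)$.

By Theorem~\ref{thm:general}(a) with $c=0$, we have $Q^p_k=0$ for $p<k$. By Theorem~\ref{thm:general}(b) with $c=1$, there are integers $k_0<k_1<\cdots$ such that $Q^{k+i}_k\subseteq V^1Q$ for $k\geq k_i$. Let $r(k)$ be the number of $i\geq 0$ with $k_i\leq k$. If $p<k+r(k)$, then either $p<k$ or $k\geq k_{p-k}$. In both cases $H^p_k\subseteq V^0H+V^1H$, as required.

In general, let $\mathrm{or}$ be the orientation sheaf, and tensor \eqref{eq:resolution} with $\mathrm{or}^{\boxtimes I}$. Since $\mathrm{or}^{\otimes 2}=\Lambda$, the algebra $A=C^*_c(X,\Lambda)\oplus C^*_c(X,\mathrm{or})=A_0\oplus A_1$ has an extra $\mathbb{Z}/2$-grading. The proof of Proposition~\ref{prop:model} gives a model with cohomology $H$, in which a component with $k$ vertices takes its label in $A_{k\bmod 2}^\vee$.

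Both summands of $A$ have finite dimensional cohomology in degrees $1,\dots,D$. So the slope bound of Corollary~\ref{cor:degrees} and the proof of Theorem~\ref{thm:general} are unchanged, with $V^j=\Ho^j(X)$. For the splitting with $m=1$, carry out \S\ref{subsubsec:truncate} in each summand and take $v\in A_1^D$. Lemma~\ref{lem:cocycle} is immediate in weight $1$, where $M_1=W_1$, and the proof of Proposition~\ref{prop:split} is unchanged. The argument for the oriented case now applies.
\end{proof}

\end{document}
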